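# Correlated equilibrium avalanches in the Sherrington–Kirkpatrick spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full statistics of the equilibrium avalanches (shocks) of the Sherrington–Kirkpatrick model in a field $H=h/\sqrt N$, in the limit $N\to\infty$ followed by $T\to0$. The magnetization curve is shown to converge to an explicit random staircase, without the replica trick and without perturbing the Hamiltonian. We obtain the joint density of the fields, sizes and overlaps of any number of shocks. For $h\gg1$ the one-shock density is the one predicted by Le Doussal, Müller and Wiese, and we prove that its exponent is $\tau=1$. The shocks are not independent. The ground states at $h$ and $h+2$ have overlap above $1-\epsilon$ with a probability of order $\epsilon^{1/2}$, whereas independent shocks would give an exponent below $0.461$. Given Pankov's asymptotics of the order parameter, the pair correlation of two small neighboring shocks is a parameter-free function of their size ratio, which is always smaller than one.

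## I. Introduction

At low temperature the equilibrium magnetization of a mean-field spin glass rises in sample-dependent steps, called static avalanches or shocks [1,2]. For the Sherrington–Kirkpatrick (SK) model, Le Doussal, Müller and Wiese (LMW) computed the density of these steps with replicas [3]. Using Pankov's scaling form of the order parameter [4], they found a power law with exponent $\tau=1$. Their calculation is of first order in the field increment. It describes one shock at a time, and they left open whether successive shocks are correlated.

Franz and Spigler [5] recovered this density and its dependence on the overlap from Ruelle cascades. They also proposed a formula for finite increments, which we discuss in Sec. IV D. Cascades have been used to study the overlap between zero and small fields as well [6]. Correlations between shocks are known for one step of replica symmetry breaking, which is Kida's model of Burgers turbulence [7,8], and perturbatively for elastic interfaces [9]. We know of no such result for continuous replica symmetry breaking, and of no proof of $\tau=1$.

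Our main result is the joint density of any number $k$ of shocks, Eq. (11), whose case $k=1$ is the LMW formula. We derive it for the SK model itself, using recent theorems on its overlaps [10] and its order parameter [11,12]. From it we obtain a proof of $\tau=1$, Eq. (19), the correlation of neighboring shocks, Eqs. (20) and (23), and an exact exponent at finite field separation, Eq. (27). Only the scaling form (23) and its consequences rely on Pankov's asymptotics.

Section II constructs the limit of the magnetization curve. In Sec. III we compute its shock densities, and in Sec. IV we evaluate them for the SK order parameter. The longer proofs are in the appendices.

## II. Model and method

### A. Model and observables

The energy of the Ising spins $\sigma_i$ is

$$\mathcal H=-\frac1{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j-h\,z(\sigma),\qquad z(\sigma)=\frac1{\sqrt N}\sum_i\sigma_i ,\tag{1}$$

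with independent standard Gaussian $J_{ij}$. Let $\beta=1/T$, and let $\langle\cdot\rangle_0$ be the Gibbs average at $h=0$. The rescaled magnetization is the derivative of the convex function

$$f_N(h)=T\ln\langle e^{\beta hz}\rangle_0 .\tag{2}$$

As in the saddle-point calculation of LMW, we take $N\to\infty$ before $T\to0$. A shock has a position $h$, a size $S>0$ (called $\Delta m$ in [3]), and an overlap $q$ between the states before and after it. We seek the mean density $\rho_k$ of $k$-tuples of shocks with $h_1<\dots<h_k$. We write $A\asymp B$ if $A/B$ stays between two positive constants.

### B. Parisi equation and known results

Let $\gamma\ge0$ be nondecreasing and integrable on $[0,1)$, and let $\psi$ be convex and Lipschitz. The Parisi equation and its diffusion are

$$\partial_q\Psi=-\tfrac12\left(\Psi_{zz}+\gamma\Psi_z^2\right),\quad \Psi(1,z)=\psi(z),\qquad dZ_q=\gamma\Psi_z(q,Z_q)\,dq+dB_q ,\tag{3}$$

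where $B$ is a Brownian motion and $Z_0=0$. By the maximum principle, two solutions with $L$-Lipschitz data obey

$$\|\Psi-\tilde\Psi\|_\infty\le\|\psi-\tilde\psi\|_\infty+\tfrac12L^2\|\gamma-\tilde\gamma\|_{L^1}.\tag{4}$$

When the right side tends to zero, the $z$-derivatives converge locally uniformly for $q<1$ ([12], Lemma 3.3).

Let $\mu_\beta$ be the Parisi measure and $\gamma_\beta(q)=\beta\mu_\beta([0,q])$. From now on $\gamma$ is the minimizer of the zero-temperature Parisi functional, called $\hat x(q)$ in [3], and $\Gamma(q)=\int_q^1\gamma$. We use three results.

(a) At fixed $\beta$ and $h=0$, the overlaps $R_{ab}$ of independent Gibbs samples converge jointly in law to $\varepsilon_a\varepsilon_bU_{ab}$. Here $U$ is the overlap array of the Ruelle cascade of $\mu_\beta$, and the $\varepsilon_a$ are independent fair signs ([10], Theorem 1.2).

(b) The function $\gamma$ is smooth and strictly increasing on $[0,1)$, with $\gamma(0)=0$ ([12], Theorem 1.3). It is the pointwise limit of $\gamma_\beta$ [14]. For $\beta>1$ the support of $\mu_\beta$ is an interval $[0,q_\beta]$ ([11], Theorem 1.1).

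(c) For $\psi=|z|$ one has

$$\mathbb E\,\Psi_z(q,Z_q)^2=q\tag{5}$$

on the support of $d\gamma$, hence for all $q<1$ ([13]; [12], Proposition 3.2). The same holds on $[0,q_\beta]$ for $\gamma_\beta$ and $\psi=T\ln\cosh\beta z$.

Appendix C shows that $\Gamma(0)=1$ and that $\gamma_\beta\to\gamma$ in $L^1$.

### C. The zero-temperature cascade

We generate the low-lying states in order of increasing energy, starting from one state at $E=0$. The states are the leaves of a tree whose levels run from $q=0$ at the root to $q=1$. The overlap of two states is the level at which their lines separate. Fix a cutoff $t<1$. As $E$ increases, a new state branches off

- from each edge, at a level in $dq$ with $q\le t$, at rate $d\gamma(q)$;
- from each node with $r$ children at level $q$, at rate $(r-1)\gamma(q)$.

With $n$ states present the total rate is $n\gamma(t)$. Finally we run a Brownian motion along the tree, independently on different branches, and call $z_\alpha$ its value at the leaf $\alpha$.

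This is Ruelle's cascade [15] for $\gamma_t=\min\{\gamma,\gamma(t)\}$, seen from its ground state and written as a nested Chinese-restaurant process [19]. Related constructions appear in [5,18]. Order parameters with jumps are covered as limits of steep ramps.

Call a maximal set of states with mutual overlaps above $t$ a $t$-cluster. For $t<t'$, the lowest states of the $t$-clusters of the $t'$-cascade form the $t$-cascade, and the clusters grow independently above them. The cascades are therefore nested, and on their union we define

$$\mathcal F(h)=\sup_\alpha\,(hz_\alpha-E_\alpha),\qquad m(h)=\mathcal F'(h).\tag{6}$$

Our basic tool is the *reweighting property*, a zero-temperature form of the Bolthausen–Sznitman invariance [16,17], proved in Appendix A. In the $t$-cascade, replace $E_\alpha$ by $E_\alpha-\psi(z_\alpha)$ and subtract the minimum. Then the energies and the tree keep their joint law. Given both, the $z_\alpha$ are the endpoints of the diffusion (3) for $\gamma_t$, run along the tree. Moreover,

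$$\mathbb E\sup_\alpha\,[\psi(z_\alpha)-E_\alpha]=\Psi(0,0).\tag{7}$$

For $\psi=h_0z$ the diffusion simply shifts every $z_\alpha$ by $h_0\int\gamma_t$. Letting $t\to1$, we see that $m(h)-h$ is stationary with a standard Gaussian marginal.

### D. Limit of the magnetization curve

We prove in Appendix B that, as $N\to\infty$ and then $T\to0$,

$$f_N(h)\ \longrightarrow\ \mathcal F_{\rm s}(h)=\max\{\mathcal F(h),\mathcal F(-h)\}\tag{8}$$

in law, uniformly on bounded intervals. By convexity the magnetization converges wherever its limit is continuous. The absolute overlap of configurations sampled at two fields converges in law to the overlap of the two maximizers.

The maximum in Eq. (8) comes from global spin reversal. It matters only for $h=O(1)$: as $h_0\to\infty$, the shocks of $\mathcal F_{\rm s}(h_0+h)$ converge in law to those of $\mathcal F(h)$. We state our results for this stationary regime.

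## III. Calculation of shock densities

### A. Degenerate ground states

Consider the $n$ lowest states of the $t$-cascade, with labeled tree $\mathcal T$. By the growth rule, the joint density of $\mathcal T$ and of the $n-1$ energy gaps is the product of the branching rates times $\exp[-\gamma(t)\sum_j(E_{\max}-E_j)]$. A node with $r$ children is created at rate $d\gamma$ and then enlarged at rates $\gamma,2\gamma,\dots,(r-2)\gamma$, in whichever order the leaves arrive. The density is therefore continuous at zero gaps, where it equals

$$\nu_n(d\mathcal T)=\prod_{\text{nodes }v}(r_v-2)!\;\gamma(q_v)^{r_v-2}\,d\gamma(q_v).\tag{9}$$

Integration over $\nu_n$ includes the sum over labeled tree shapes. The total mass is $(n-1)!\,\gamma(t)^{n-1}$.

### B. Joint density of $k$ shocks

A shock at $h_i$ is a pair of states $a_i,b_i$ that both maximize Eq. (6) at $h_i$, with $S_i=z_{b_i}-z_{a_i}>0$. In the $(z,E)$ plane they lie on a line of slope $h_i$ that passes below all other states.

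Up to a constant, the upper envelope of $k$ such lines is the continuous function $\psi_x$ with slope $h_i$ on $(x_{i-1},x_i)$, where $x_0=-\infty$ and $x_k=+\infty$. Thus the $k$ shocks occur exactly when their states are the degenerate ground states of $E_\alpha-\psi_x(z_\alpha)$ for some $x$ with $z_{b_i}\le x_i\le z_{a_{i+1}}$. This $x$ is unique.

Let $I\subset\{1,\dots,k-1\}$ be the set of $i$ for which $b_i$ and $a_{i+1}$ are the same state. The degeneracy conditions are

$$\begin{aligned}
E_{b_i}-E_{a_i}&=h_iS_i, &&1\le i\le k,\\
E_{a_{i+1}}-E_{b_i}&=h_i(x_i-z_{b_i})+h_{i+1}(z_{a_{i+1}}-x_i), &&i\notin I,\\
z_{b_i}&=x_i, &&i\in I .
\end{aligned}\tag{10}$$

These are $2k-1$ equations for the $2k-1$ unknowns $(h,x)$. Their Jacobian is triangular, with modulus $\prod_iS_i\prod_{i\notin I}(h_{i+1}-h_i)$.

By the Kac–Rice formula, the mean density of solutions is this Jacobian times the probability density that the conditions hold at fixed $(h,x)$. At fixed $(h,x)$ the reweighting property applies, so the latter density is $\nu_{2k-|I|}$ times the law of the diffusion on the tree. (For $i\in I$, the reweighted gaps differ from the expressions in Eq. (10) by functions of the $z$'s that vanish at $z_{b_i}=x_i$. This shift leaves the density unchanged.) We arrive at our main result:

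$$\boxed{\begin{aligned}
\rho_k={}&\prod_{i=1}^kS_i\;\sum_I\;\prod_{i\notin I}(h_{i+1}-h_i)\int d^{k-1}x\int\nu_{2k-|I|}(d\mathcal T)\\
&\times\mathbb E_{\mathcal T}^{\psi_x}\Big[\prod_{i=1}^k\delta(z_{b_i}-z_{a_i}-S_i)\,\delta(q_{a_ib_i}-q_i)\prod_{i\in I}\delta(z_{b_i}-x_i)\prod_{i\notin I}\mathbf 1(z_{b_i}<x_i<z_{a_{i+1}})\Big].
\end{aligned}}\tag{11}$$

Here $\mathbb E_{\mathcal T}^{\psi_x}$ averages over the diffusion (3) with terminal condition $\psi_x$, run along $\mathcal T$. The formula holds for arbitrary separations of the fields, and for every $k$ it involves only a one-dimensional Parisi equation.

Equation (11) is exact at each cutoff $t$. Appendix A shows that it converges as $t\to1$ to the density of the full cascade, against continuous test functions with compact support in $S_i>0$, $q_i<1$. The same derivation gives the shocks of $\mathcal F_{\rm s}$ at any $h_i>0$, on replacing $z$ by $|z|$ in $\psi_x$ and inside the brackets.

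### C. Overlap of the ground states at two fields

Let $q_{12}$ be the overlap of the ground states at two fields a distance $\delta h=2\lambda$ apart. By stationarity we take the fields to be $\mp\lambda$, so that $\psi_x=\lambda|z-x|$. Then $\Psi(q,z)=\lambda\Phi(q,z-x)$, where $\Phi$ solves Eq. (3) with order parameter $\lambda\gamma$ and terminal condition $|z|$. Along the diffusion of $\Phi$ put $M_q=\Phi_z(q,Z_q)$ and $\chi_q=\Phi_{zz}(q,Z_q)$. Itô's formula gives

$$dM=\chi\,dB,\qquad d\chi=-\lambda\gamma\chi^2\,dq+\Phi_{zzz}\,dB .\tag{12}$$

Two distinct ground states become degenerate under $\psi_x$ at $x=[\mathcal F(\lambda)-\mathcal F(-\lambda)]/2\lambda$, with Jacobian $2\lambda$. Their lines must end on opposite sides of $x$. If they separate at level $q$, this has conditional probability $\frac{1-M_q}2\cdot\frac{1+M_q}2$. Hence

$$\mathbb P(q_{12}\in dq)=\frac\lambda2\,\tilde{\mathbb E}\big[1-M_q^2\big]\,d\gamma(q),\qquad q<1,\tag{13}$$

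where $\tilde{\mathbb E}=\int dx\,\mathbb E[\,\cdot\,|Z_0=-x]$. Using Eq. (12) and $\tilde{\mathbb E}\chi_0=2$, this integrates to

$$\mathbb P(q_{12}>q)=\tfrac12\,\tilde{\mathbb E}\big[\chi_q-\lambda\gamma(q)(1-M_q^2)\big].\tag{14}$$

One consequence, derived in Appendix C, is a quantitative form of chaos in the field:

$$\mathbb P(q_{12}>q)\le\frac\pi2\exp\Big[\lambda\gamma(q)\sqrt{1-q}-\frac{\lambda^2}2\int_0^q\gamma^2\Big].\tag{15}$$

## IV. Application to the SK model

### A. Distribution of jumps: proof of $\tau=1$

For $k=1$ the function $\psi_x$ is linear, and $z_b-z_a$ is Gaussian with variance $2(1-q)$. Equation (11) becomes

$$\rho(S,q)=\gamma'(q)\,S\,\frac{e^{-S^2/4(1-q)}}{\sqrt{4\pi(1-q)}},\tag{16}$$

the formula of Refs. [3,5]. Its first moment in $S$ is $\int(1-q)\,d\gamma=\Gamma(0)=1$, which equals the mean slope of $m$. The magnetization therefore increases only through these jumps.

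The exponent depends on $\gamma$ near $q=1$. In Appendix C we deduce from Eq. (5) that, for all $q$,

$$\sqrt{\tfrac12(1-q)}\ \le\ \Gamma(q)\ \le\ \sqrt{\tfrac83(1-q)} .\tag{17}$$

Since $\gamma$ increases, $s\gamma(1-s)\le\Gamma(1-s)$ and $15s\,\gamma(1-s)\ge\Gamma(1-16s)-\Gamma(1-s)$. For small $s$ and a sufficiently large constant $L$ it follows that

$$\gamma(1-s)\asymp s^{-1/2},\qquad\gamma(1-s/L)-\gamma(1-s)\asymp s^{-1/2}.\tag{18}$$

Now integrate Eq. (16) over the ranges $L^{j-1}S^2<1-q\le L^jS^2$. Range $j$ contributes at most a constant times $S^{-1}L^{-j}\exp(-L^{-j}/4)$, which is summable over all integers $j$. The range $j=0$ contributes at least a constant times $S^{-1}$. Thus

$$\rho(S)\asymp1/S\qquad(S\to0),\tag{19}$$

and $\tau=1$ holds without any scaling hypothesis.

### B. Correlation of neighboring shocks

Let $k=2$ and $h_2-h_1\to0$. The four-state term of Eq. (11) carries a factor $h_2-h_1$, and the diffusion reduces to Brownian motion up to a common shift. Appendix D shows that this limit commutes with the removal of the cutoff. Integrating afterwards over the overlaps, we obtain

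$$\rho_2(S_1,S_2;0^+)=S_1S_2\int\nu_3(d\mathcal T)\,p_{\mathcal T}(S_1,S_2),\tag{20}$$

where $p_{\mathcal T}$ is the Gaussian density of $(z_2-z_1,z_3-z_2)$.

There are three binary trees, with weight $d\gamma\,d\gamma$, and one ternary tree, with weight $\gamma\,d\gamma$. Suppose the closest pair of leaves has overlap $1-rs$, and the third leaf has overlap $1-s$ with both. The magnetizations of that pair differ by $D\in\{S_1,S_2,S_1+S_2\}$. This difference has variance $2rs$. It is independent of the distance from the midpoint of the pair to the third leaf, which has variance $2s-rs/2$. With $Q=S_1^2+S_1S_2+S_2^2$, this gives

$$p_{\mathcal T}=\frac{1}{2\pi s\sqrt{r(4-r)}}\exp\Big[-\frac{(1-r)D^2+rQ}{s\,r(4-r)}\Big].\tag{21}$$

The ternary tree corresponds to $r=1$.

For the rest of this subsection we assume, as LMW do, Pankov's asymptotics [4]

$$\gamma(q)\simeq2C(1-q)^{-1/2},\qquad C\approx0.32,\tag{22}$$

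which sharpens Eq. (18) and gives $\rho(S)\simeq2C/(\sqrt\pi S)$. Let $S_1,S_2\to0$ at fixed ratio. By Eq. (18), values of $s$ and $rs$ far from $S_i^2$ are negligible, so we may use $d\gamma=Cs^{-3/2}ds$. The integral over $s$ is of the form $\int s^{-3}e^{-A/s}ds=A^{-2}$. The ratio $\rho_2/[\rho(S_1)\rho(S_2)]$ then tends to

$$g=\frac{S_1^2S_2^2}{8}\left[\frac{6\sqrt3}{Q^2}+\sum_D\int_0^1\frac{(4-r)^{3/2}\,dr}{[(1-r)D^2+rQ]^2}\right].\tag{23}$$

The amplitude $C$ has canceled. Thus $g$ depends only on $S_1/S_2$, and it is the same for every cascade with a square-root divergence of $\gamma$.

Each integral in Eq. (23) is at most $8/(D^2Q)$, and $\sum_DD^{-2}=Q^2/[S_1S_2(S_1+S_2)]^2$. With $w=S_1S_2/(S_1+S_2)^2\le\frac14$, we find

$$g\le1-w+\frac{3\sqrt3}4\frac{w^2}{(1-w)^2}\le1-\Big(1-\frac1{\sqrt3}\Big)w<1 .\tag{24}$$

Small shocks therefore repel at every size ratio. For $S_1/S_2\to0$ the term $D=S_1$ dominates and $g\to1$, so shocks of very different sizes decouple. For equal sizes, the substitution $r=4-y^2$ gives

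$$g=\frac{15}8-\frac{23\sqrt3}{48}-\frac9{16\sqrt2}\ln\frac{3+2\sqrt2}{\sqrt3+\sqrt2}\approx0.80 .\tag{25}$$

### C. An exact exponent at $\delta h=2$

At $\delta h=2$ we have $\lambda=1$, and $\Phi$ is the Parisi solution of the SK model itself. This has a cavity interpretation: the two orientations of an added spin expose the other spins to a random field of strength $h=\pm1$.

Condition (5) gives $\mathbb E[1-M_q^2]=1-q$ for the diffusion started at the origin. Appendix C transfers this to a uniformly distributed starting point:

$$\tilde{\mathbb E}[1-M_q^2]\asymp1-q,\qquad\tilde{\mathbb E}\chi_q\le\text{const}\times\sqrt{1-q}.\tag{26}$$

The second estimate and Eq. (14) bound $\mathbb P(q_{12}>1-\epsilon)$ from above. The first, with Eqs. (13) and (18), bounds it from below. Together they give

$$\boxed{\ \mathbb P(q_{12}>1-\epsilon)\asymp\epsilon^{1/2}\qquad\text{at }\delta h=2 .\ }\tag{27}$$

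We compare this with independent shocks. By Eq. (16), two integrations by parts and Eq. (17), the mean number of shocks with $q\le1-\epsilon$ in a window of width 2 is

$$\bar n=\frac2{\sqrt\pi}\int_0^{1-\epsilon}\!\sqrt{1-q}\,d\gamma=\frac1{2\sqrt\pi}\int_0^{1-\epsilon}\!\frac{\Gamma(q)\,dq}{(1-q)^{3/2}}+O(1)\le\sqrt{\frac2{3\pi}}\,\ln\frac1\epsilon+O(1).\tag{28}$$

A Poisson process would leave the window free of such shocks with probability $e^{-\bar n}\ge\text{const}\times\epsilon^{0.461}$. Under Eq. (22) its exponent would be $2C/\sqrt\pi\approx0.36$. In the SK model, the absence of such shocks implies $q_{12}>1-\epsilon$, so its probability is at most a constant times $\epsilon^{1/2}$. The correlations thus suppress quiet windows by a power of $\epsilon$.

### D. Comparison with earlier work

For one step of replica symmetry breaking, $\gamma\equiv y$, the Cole–Hopf solution turns Eq. (14) into $\int dx\,\varphi(x)/\mathbb E\,e^{\lambda y|x+\xi|}$, where $\xi$ is a standard Gaussian variable with density $\varphi$. This is Kida's probability of a shock-free interval [7].

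The no-jump probability in Eq. (3) of Ref. [5] agrees with ours to first order in $\delta h$, and that work already points to a field-dependent exponent. Its formula cannot be exact at higher order. In the one-step limit it gives

$$1-\frac{y\,\delta h}{\sqrt\pi}-\frac12\Big(1-\frac1\pi\Big)(y\,\delta h)^2+\dots,$$

which is less than one minus the mean number of shocks.

Finally, the zero-field formula of LMW describes $h\gg1$, and it is modified at $h=0^+$. There, $z_b-z_a$ must be replaced by $|z_b|-|z_a|$. The first moment of the density becomes $\frac12\int d\gamma\,\mathbb E(|z_b|-|z_a|)^2$, which is strictly less than one.

## V. Conclusion

We have identified the limit of the SK magnetization curve on the field scale $N^{-1/2}$ and computed all its shock densities. The marginality condition (5) fixes both the size exponent $\tau=1$ and the overlap exponent $1/2$ at $\delta h=2$. The latter shows that successive shocks are correlated, which answers the question raised in Ref. [3].

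Three points remain open. We have not shown that the limits $N\to\infty$ and $T\to0$ commute. We have not treated fields $H$ of order one. And we have bounded $\sqrt{1-q}\,\gamma(q)$ from both sides without proving that it converges. Equations (23) and (27) contain no adjustable parameter, so exact ground states of finite samples could test them, and with them the exchange of limits.

## Appendix A: Reweighting and removal of the cutoff

*Step functions.* Choose a grid $0=q_1<\dots<q_{K+1}=t$, and round all branching levels in $(q_l,q_{l+1}]$ down to $q_l$. Put $y_l=\gamma(q_{l+1})$ and $y_0=0$. A vertex at level $q_l$ with $j$ children then gains another at rate $jy_l-y_{l-1}$. The density for the states below an energy $L$ to form a given tree, with given energies, is

$$e^{-y_K\sum_\alpha(L-E_\alpha)}\prod_v\prod_{j=1}^{r_v-1}\big(jy_{l(v)}-y_{l(v)-1}\big).\tag{A1}$$

In Ruelle's cascade, the children of a vertex at level $q_l$ have relative energies forming a Poisson process of intensity $y_le^{y_lE}dE$. Set $L=0$. A vertex of energy $E$ has no leaf below $0$ with probability $\exp(-c_le^{-y_lE})$. Here $c_K=1$ and $c_{l-1}=c_l^{a}\int_0^\infty u^{-a}e^{-u}du$, with $a=y_{l-1}/y_l$. Integrating over the energy of a vertex with $r$ occupied children gives

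$$\int dE\;y_{l-1}e^{(y_{l-1}-ry_l)E}\exp(-c_le^{-y_lE})=\frac{y_{l-1}c_{l-1}}{(y_lc_l)^r}\prod_{j=1}^{r-1}(jy_l-y_{l-1}).$$

The root energy does not affect the gaps, and we integrate it with Lebesgue measure. The prefactors then telescope, and Eq. (A1) results. The two cascades therefore have the same gaps and trees.

Now shift the points of a Poisson process of intensity $ye^{yE}dE$ by $-V$, where $V$ is a function of independent marks. The result is the same process translated by $-y^{-1}\ln\mathbb Ee^{yV}$, with independent marks whose law is tilted by $e^{yV}$ [16,17]. Apply this from the leaves to the root. The translations reproduce the Cole–Hopf solution of Eq. (3), which gives Eq. (7). By Girsanov's theorem, the tilted Brownian increments form the diffusion (3).

*Continuous $\gamma$.* As the grid is refined, the energies stay fixed and the $z_\alpha$ converge. The mean number of states below $L$ is $e^{\gamma(t)L}$, and the $z_\alpha$ have Gaussian tails. High states are therefore negligible, uniformly in the grid. With Eq. (4), the reweighting property passes to the limit. Equation (7) extends to $t=1$ by monotone convergence, and in particular $\mathcal F$ is finite.

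*Shocks as $t\to1$.* Fix $r<1$ and a bounded window of fields. For an $r$-cluster $c$, let $\mathcal F_c$ be the supremum (6) restricted to $c$. At fixed $h$, reweighting shows that the mean number of clusters within $L$ of the maximum is $e^{\gamma(r)L}$, for every $t>r$. By Fatou's lemma and convexity, only finitely many clusters matter in the window.

Given everything else, the energies of the lowest states of the excited clusters have a joint density. By the area formula for Lipschitz functions, almost surely any two $\mathcal F_c$ meet at finitely many points, where both are differentiable with different slopes. Almost surely no three meet.

Convergence of convex functions implies convergence of their slopes near such points. Each crossing is thus the limit of exactly one crossing at cutoff $t$, and the sizes converge. Hence the shocks with $q\le r$ converge almost surely, as does the winning cluster at a fixed field.

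The number of shocks with $S\ge\delta$ is at most the increase of $m$ divided by $\delta$. Since $m(h)$ is Gaussian with unit variance, all moments of this number are bounded uniformly in $t$. The densities $\rho_k$ therefore converge.

## Appendix B: Proof of Eq. (8)

*The curve.* For fields $h_0=0,h_1,\dots,h_k$ and real numbers $y_i$, let $\psi_\beta(z)=T\ln\sum_ie^{\beta y_i}\cosh\beta h_iz$. Spin-reversal symmetry gives

$$T\ln\sum_ie^{\beta[y_i+f_N(h_i)]}=T\ln\langle e^{\beta\psi_\beta(z)}\rangle_0 .\tag{B1}$$

By gauge invariance we may replace $z$ by $N^{-1/2}\sum_i\eta_i\sigma_i$, with fair signs $\eta_i$ independent of the couplings. Uniformly in the configurations $\sigma^1,\dots,\sigma^n$,

$$\mathbb E_\eta\,e^{\sum_at_az(\sigma^a)}=\prod_i\cosh\frac{\sum_at_a\sigma_i^a}{\sqrt N}=\exp\Big[\tfrac12\sum_{a,b}t_at_bR_{ab}+O(1/N)\Big].$$

The $z(\sigma^a)$ are thus asymptotically Gaussian with covariance $R_{ab}$, and their exponential moments are bounded.

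The Gibbs average in Eq. (B1) is bounded below. It is approximated in mean square, uniformly in $N$, by an empirical mean over $n$ samples. Result (a) therefore applies, and the signs $\varepsilon_a$ drop out because $\psi_\beta$ is even. The mean of Eq. (B1) converges to its value in the Ruelle cascade, which is $\Psi(0,0)$ for the pair $(\gamma_\beta,\psi_\beta)$ [17].

As $T\to0$, $\psi_\beta$ tends uniformly to $\max_i(y_i+|h_iz|)$. The left side of Eq. (B1) is within $T\ln(k+1)$ of a maximum. Equations (4) and (7) then give

$$\mathbb E\max_i\,[y_i+f_N(h_i)]\longrightarrow\mathbb E\max_i\,[y_i+\mathcal F_{\rm s}(h_i)].$$

Both sides are convex in $y$, and their derivatives in $y_0$ are the joint distribution functions of the values at $h_1,\dots,h_k$. These converge. Convexity in $h$ makes the convergence locally uniform.

*The overlap.* Keep two fields, with $y_1=0$ and $y_2=y$, and let $W_i=\langle\cosh\beta h_iz\rangle_0$. Insert

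$$\frac1{W_1W_2}=\beta\int\frac{e^{\beta y}\,dy}{(W_1+e^{\beta y}W_2)^2}$$

into the two-sample average. After $N\to\infty$, the invariance of the Ruelle cascade under the tilt $e^{\beta\psi_\beta}$ gives the overlap law $d\gamma_\beta(q)\int dy\,\mathbb E[\Psi_y(1-\Psi_y)](q,Z_q)$.

As $T\to0$, $\Psi_y$ converges almost everywhere, by convexity in $y$. The Gaussian tails of $Z$ dominate the integral. The limit is the law of Sec. III C with $|z|$ in place of $z$, where $y=-x\,\delta h$ and $\Psi_y$ is the probability of ending beyond $x$.

*Large $h_0$.* The following estimates are uniform in the cutoff. Recenter the cascade at $h_0$ by reweighting, and fix a small $\delta$. Call the $\delta$-cluster of the ground state, with its Brownian increments above level $\delta$, the inner part. It is independent of the remaining outer part. Let $\Delta=\mathcal F(h_0)-\mathcal F(-h_0)$.

By Eq. (16), the shocks of $\mathcal F$ in a bounded window around $h_0$ are determined by the inner part, except with probability $O(\gamma(\delta))$. By Eq. (15), the ground states at $\pm h_0$ have overlap at most $\delta$ with probability tending to one, and then $\Delta$ is determined by the outer part. Since $\gamma(0^+)=0$, the sign of $\Delta$ is asymptotically independent of these shocks.

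Equation (13), before integration over $x=\Delta/2h_0$, gives $\mathbb P(|\Delta|\le K,\ q_{12}\le\delta)\le K\gamma(\delta)/2$. Hence $|\Delta|\to\infty$ in probability. The variation of $\mathcal F(h)-\mathcal F(-h)$ across the window stays tight, by stationarity. One branch of Eq. (8) therefore wins throughout the window. By the symmetry $z\to-z$, its shocks have in the limit the law of those of $\mathcal F$.

## Appendix C: Estimates on the Parisi equation

We use the notation of Sec. III C with $\lambda=1$. Equations (C1)–(C3) hold for any $\lambda$ after replacing $\gamma$ by $\lambda\gamma$. The weaker form $\chi\ge\gamma(1-M^2)$ of Eq. (C1) follows from the inequalities of Ref. [11]. The argument for Eq. (C3) extends to all levels the one used in Ref. [12] at the endpoint $q_\beta$.

*A lower bound on $\chi$.* There is a function $u(q)>0$ with

$$u'=\gamma-1/u,\qquad\gamma u\le1,\qquad u^2\le2(1-q),\qquad\chi\ge(1-M^2)/u .\tag{C1}$$

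To see this, first replace $|z|$ by $\Lambda^{-1}\ln\cosh\Lambda z$ and $\gamma$ by $\min\{\gamma,\Lambda\}$. Let $b=1/u$ solve $b'=b^2(b-\gamma)$ with $b(1)=\Lambda$. Since $\gamma$ is nondecreasing, $b\ge\gamma$ throughout. Also $-(u^2)'\le2$.

The process $Y=\chi-b(1-M^2)$ vanishes at $q=1$. By Eq. (12), its drift is

$$(b-\gamma)\big[\chi^2-b^2(1-M^2)\big]\le(b-\gamma)\big[\chi+b(1-M^2)\big]\,Y .$$

The coefficient of $Y$ is bounded. With an integrating factor, $Y$ is therefore a supermartingale ending at zero, so $Y\ge0$ from every starting point. As $\Lambda\to\infty$, $b$ increases and stays below $\Phi_{zz}(q,0)$, which converges. This proves Eq. (C1).

*Shape of the density.* Write the density of $Z_q$ as $P=e^{\gamma\Phi}f$. The Fokker–Planck equation becomes

$$\partial_qf=\tfrac12f_{zz}-\gamma'\Phi f ,\tag{C2}$$

with $f(0,\cdot)=\delta$ for $\mathbb E$ and $f(0,\cdot)=1$ for $\tilde{\mathbb E}$.

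Call a nonnegative function bell-shaped if it is even and nonincreasing in $|z|$. Heat flow and products preserve this property, and $\Phi$ is even and convex, so $f$ is bell-shaped. The logarithmic derivative of $e^{\gamma\Phi}\sqrt{1-M^2}$ is $M[\gamma-\chi/(1-M^2)]$, so this function is bell-shaped by Eq. (C1). Hence so is $P\sqrt{1-M^2}$.

Substitute $M=\sin\theta$, so that $\chi\,dz=\cos\theta\,d\theta$. Both $P\cos\theta$ and $\cos^2\theta$ decrease in $|\theta|$. Chebyshev's integral inequality then gives, for either $\mathbb E$ or $\tilde{\mathbb E}$,

$$\mathbb E\chi_q=\int P\cos\theta\,d\theta\le\pi P(q,0),\qquad\mathbb E\chi_q^2\ge\frac1u\int P\cos^3\theta\,d\theta\ge\frac{\mathbb E\chi_q}{2u}.\tag{C3}$$

*Proof of Eq. (17).* Equations (5) and (12) give $\mathbb E\chi_q^2=1$ and $\frac d{dq}\mathbb E\chi_q=-\gamma$. By Eq. (C3), $\mathbb E\chi_q\le2u\to0$ as $q\to1$. Hence $\Gamma=\mathbb E\chi_q\le2u$.

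The function $v=u+\Gamma$ satisfies $v\le3u$ and $-v'=1/u\le3/v$. Thus $v^2\le6(1-q)$, and $\Gamma\le\frac23v$ is the upper bound. For the lower bound, Eqs. (C1) and (5) give $\Gamma\ge(1-q)/u\ge\sqrt{(1-q)/2}$.

At $q=0$ we find $\Gamma(0)=\chi_0=1$. At positive temperature the same identities hold up to $q_\beta$, where $\chi=\beta(1-M^2)$. They give Toulouse's relation

$$1=\int_0^{q_\beta}\gamma_\beta+\beta(1-q_\beta)=\int_0^1\gamma_\beta .$$

By Scheffé's lemma, $\gamma_\beta\to\gamma$ in $L^1$.

*Proof of Eq. (26).* Let $q\ge\frac12$. Evolve the bell-shaped function $e^{\gamma\Phi}(1-M^2)$ from level $q$ back to level $\frac12$ with the adjoint of Eq. (C2). The result $G$ is bell-shaped, and the mean of $1-M_q^2$ equals $\int f(\frac12,z)G(z)\,dz$ for either initial condition.

In both cases $f(\frac12,\cdot)$ is positive and continuous. It is integrable because $\Phi\ge|z|$ and $\gamma(\frac12)>0$. Since $G(z)\le\frac12\int_{-1}^1G$ for $|z|\ge1$, both means are comparable to $\int_{-1}^1G$, with constants independent of $q$. They are therefore comparable to each other, which is the first estimate.

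For the second, $\tilde{\mathbb E}\chi_q$ is nonincreasing by Eq. (12). Equations (C1) and (C3) give

$$\tilde{\mathbb E}[1-M_{1-2\epsilon}^2]\ge\int_{1-2\epsilon}^{1-\epsilon}\tilde{\mathbb E}\chi_q^2\,dq\ge\frac{\sqrt\epsilon}4\,\tilde{\mathbb E}\chi_{1-\epsilon},$$

and the left side is of order $\epsilon$.

*Proof of Eq. (15).* For general $\lambda$, comparison with the solutions $\pm z+\lambda\Gamma/2$ gives $\Phi\ge\lambda\Gamma/2$. The bound $|\Phi_z|\le1$ gives $\Phi(q,0)\le\lambda\Gamma(q)/2+\sqrt{1-q}$. By Eq. (C2) with $f(0,\cdot)=1$,

$$\ln P(q,0)\le\lambda\gamma(q)\Phi(q,0)-\frac{\lambda^2}2\int_0^q\Gamma\,d\gamma\le\lambda\gamma(q)\sqrt{1-q}-\frac{\lambda^2}2\int_0^q\gamma^2 .$$

Equations (14) and (C3) complete the proof.

## Appendix D: Proof of Eq. (20)

Take $h_{1,2}=\mp\lambda$, and label the states $a_1,b_1,a_2,b_2$ as $1,2,3,4$. Integrate Eq. (11) against a continuous function supported in $\delta\le S_i\le1/\delta$ and $q_i\le r_0<1$, and fix $r\in(r_0,1)$. We control the limit $\lambda\to0$ uniformly in the cutoff $t>r$.

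The drift moves each leaf by at most $\lambda$. Any two leaves other than the pair $(2,3)$ must end at least $\delta$ apart. For small $\lambda$, their separation at level $q$ therefore costs a factor $e^{-c\delta^2/(1-q)}$, with $c>0$. By Eq. (18), this dominates the growth of $\nu_3$ and $\nu_4$.

If $q_{23}\le r$, the integral over trees is thus bounded. The integral over $x$ is at most $|B_3-B_2|+2\lambda$, where the $B_j$ are the Brownian endpoints. With the prefactor $2\lambda$, these trees contribute $O(\lambda)$.

Otherwise, leaves 2 and 3 either coincide or separate above $r$ on the middle leg of a three-leaf tree, and then $\nu_4=\nu_3\,d\gamma(q_{23})$. Below level $r$, the diffusion on each edge has density $\exp([\gamma\Psi]-\int\Psi\,d\gamma)$ with respect to Brownian motion, where $[\,\cdot\,]$ is the increment along the edge. This density is $\exp[O(\lambda)(1+\sup|B|)]$, uniformly in $x$.

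Above level $r$, the integral over $x$ on the middle leg is that of Sec. III C for the cascade rooted at level $r$. It distributes $z_2$ and $z_3$ as the magnetizations of the ground states of that cascade at $\mp\lambda$. Only the event $q_{23}=r$ is missing, and by Eq. (13) it has probability $O(\lambda)$. Each of $z_2$ and $z_3$ differs from the position at level $r$ by a Gaussian variable of variance $1-r$ and mean $O(\lambda)$. Letting $\lambda\to0$ and then $r\to1$ gives Eq. (20).
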